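\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\summ}{\mathop{{\sum}^{\star}}}
\newcommand{\intt}{\int_{-\infty}^{\infty}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Reciprocity via Riemann sums]{Reciprocity for the twisted second moment of the Riemann zeta function via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Khan's reciprocity relation between twisted second moments of the Riemann zeta function and of Dirichlet $L$-functions. The proof uses no functional equation and no Gauss sums, and it slightly sharpens the error term.
\end{abstract}
\maketitle

\section{Introduction}

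A twisted moment of $L$-functions can sometimes be traded for another moment in which the twist has become the modulus. The model for such reciprocity relations is due to Conrey \cite{con}. For primes $p$ and $q$, he compared the average of $\chi(p)|L(\half,\chi)|^2$ over characters modulo $q$ with the average of $\chi(-q)|L(\half,\chi)|^2$ over characters modulo $p$. Young \cite{you} found a more direct proof with a better error term, and Bettin \cite{bet} obtained an exact formula.

For the twisted second moment of the Riemann zeta function, exact formulae are known with certain special weights; see \cite{bbls}, \cite{betcon} and the recent overview \cite{darhil}. The counterpart of Conrey's relation was discovered by Khan \cite{kha}, and Tang \cite{tan} has since carried Khan's method over to short intervals. Khan's relation connects the two moments
\begin{align*}
M(p,q)&=\intt \Big(\frac{p}{q}\Big)^{it} |\zeta(\thalf+it)|^2 \exp\Big(-\frac{t^2}{T^2}\Big)\, dt,\\
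D(p,q)&=\frac{p^\half}{p-1} \summ_{\substack{\chi\bmod p\\ \chi(-1)=1}} \chi(q) \intt \Gamma\Big(\frac{1-2it}{4}\Big) \Big(\frac{T}{2q}\Big)^{it} |L(\thalf+it,\chi)|^2\, dt,
\end{align*}
where the star restricts the sum to primitive characters. The purpose of this paper is to give a simpler proof of it, in the following form.

\begin{theorem}\label{main}
For an odd prime $p$, a positive integer $q$ not divisible by $p$, and $T>1$,
\begin{align}
\label{thmline} M(p,q)={}& \Big(\frac{\pi}{pq}\Big)^\half T\Big(\log\Big(\frac{T}{2\pi pq}\Big)+2\gamma+\half\frac{\Gamma'}{\Gamma}\Big(\half\Big)\Big)+\Big(\frac{T}{2\pi}\Big)^\half D(p,q)\\
\nonumber &+O\bigg(\Big(\frac{q}{p}\Big)^\half+\Big(\frac{p}{q}\Big)^\half\log\Big(2+\frac{pT}{q}\Big)\bigg),
\end{align}
with an absolute implied constant.
\end{theorem}

\noindent This contains \cite[Theorem 1]{kha}, in which $q$ is also an odd prime and the error term is $O((pqT)^\epsilon((q/p)^{1/2}+(p/q)^{1/2}))$. The logarithm in the error term of \eqref{thmline} cannot be deleted, as we show in a remark at the end of the paper.

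When $q$ is an odd prime, the theorem also applies with $p$ and $q$ exchanged, and $M(p,q)=M(q,p)$. Subtracting the two formulae, as Khan does, gives his Corollary 2 with a logarithm in place of $(pqT)^\epsilon$.

\begin{corollary}
For distinct odd primes $p,q$ and $T>1$,
\[
D(p,q)=D(q,p)+O\bigg(\Big(\Big(\frac{q}{pT}\Big)^\half+\Big(\frac{p}{qT}\Big)^\half\Big)\log(pqT)\bigg).
\]
\end{corollary}

The proof in \cite{kha} introduces an auxiliary complex variable, applies the functional equation of $\zeta(s)$, and writes the gamma factor as a conditionally convergent integral. This produces three series of oscillatory integrals, which are continued analytically and truncated by repeated integration by parts. After a Taylor expansion of the phase, Gauss sums and the functional equation of $L(s,\chi)$ lead to the dual moment. Our observation is that the two functional equations undo each other, so that both can be left out. The auxiliary variable, the oscillatory integrals, the truncations and the Gauss sums then disappear as well. What remains is one contour shift formula, applied twice, and the error bound for the trapezoidal rule. Every sum and integral in the proof converges absolutely.

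The tools themselves are classical. The contour shift formula is a version of M\"untz's formula \cite[\S 2.11]{tit} with periodic coefficients. The change of variable $h=pm-qn$ is the usual first step in treating off-diagonal terms, as in \cite{betcharad}, and the idea of obtaining reciprocity by reading such an equation as a congruence is taken from Young \cite{you}. Series of Bernoulli functions, which are implicit in \eqref{S} and \eqref{trap} below, were linked to $\zeta(s)\zeta(1-s)$ by B\'aez-Duarte, Balazard, Landreau and Saias \cite{bbls}. From \cite{kha} we keep the use of orthogonality and of a double pole to find the main term. Our approximation step is the Fourier dual of Khan's Taylor expansion: Poisson summation would turn the quantity $S(g)$ below into the cosine sum reached in \cite[\S 3.5]{kha}.

\section{Sketch}

This section is only motivation, and it ignores convergence. Let $W$ be the Fourier transform of the weight $\exp(-t^2/T^2)$. If we expand both zeta factors on the critical line and integrate term by term, then $M(p,q)$ becomes
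\[
\sum_{m,n\ge1}\frac{1}{(mn)^{\half}}\,W\Big(\log\frac{pm}{qn}\Big)=\Big(\frac qp\Big)^\half\sum_{n\ge1}\ \frac{p}{qn}\sum_{m\ge 1}f\Big(\frac{pm}{qn}\Big),
\]
where $f(x)=x^{-1/2}W(\log x)$. The $n$th term on the right is a Riemann sum for $\int f$ with mesh $p/(qn)$. The series over $n$ therefore diverges, and the remedy is to subtract $\int f$ from each term.

Since $W(u)$ is concentrated on $|u|\ll 1/T$, the function $f(x)$ is close to $g(x)=W(x-1)$. Now
\[
g\Big(\frac{pm}{qn}\Big)=W\Big(\frac{h}{qn}\Big),\qquad h=pm-qn,
\]
and summing over $m$ means summing over $h\equiv -qn \bmod p$. Characters modulo $p$ detect this congruence, and the Mellin transform of the Gaussian $W$ separates $h$ from $n$. The outcome is an integral of
\[
\Gamma\Big(\frac s2\Big)\Big(\frac{2q}{T}\Big)^s\sum_{\chi}\chi(q)\sum_{n\ge1}\frac{\chi(n)}{n^{1-s}}\sum_{h\ge1}\frac{\overline\chi(h)}{h^s},
\]
which at $s=\half-it$ is already the integrand of the dual moment.

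\section{Proof of Theorem \ref{main}}

\subsection{Set up}
Throughout the proof, implied constants are absolute, and $\|\cdot\|_1$ is the norm of $L^1(\mathbb{R})$. Put
\[
W(u)=\pi^\half T\exp\Big(-\frac{T^2u^2}{4}\Big),\qquad f(x)=x^{-\half}W(\log x),\qquad g(x)=W(x-1),
\]
with $f(x)=0$ for $x\le0$. All three are Schwartz functions on $\mathbb{R}$. For a Schwartz function $\phi$, define
\begin{equation}\label{S}
R_n(\phi)=\frac{p}{qn}\sum_{m\in\Z}\phi\Big(\frac{pm}{qn}\Big)-\intt\phi(x)\,dx,\qquad S(\phi)=\sum_{n\ge1}R_n(\phi).
\end{equation}
With $\delta=p/(qn)$ and the Bernoulli polynomials $B_j$, the Euler--Maclaurin formula reads $R_n(\phi)=\delta\int B_1(\{x/\delta\})\phi'(x)\,dx=-\half\delta^2\int B_2(\{x/\delta\})\phi''(x)\,dx$. Hence
\begin{equation}\label{trap}
|R_n(\phi)|\le\Big(\frac{p}{qn}\Big)^j\|\phi^{(j)}\|_1\qquad(j=1,2),
\end{equation}
and in particular $S(\phi)$ converges absolutely. We will see that $S(f)$ gives the left side of \eqref{thmline}, that $S(f-g)$ is small, and that $S(g)$ gives the right side.

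\subsection{M\"untz's formula}
We need the following facts about the Hurwitz zeta function $\zeta(s,\alpha)$, $0<\alpha\le 1$, all of which follow from Euler--Maclaurin summation \cite[Chapter 12]{apo}. It is holomorphic apart from a simple pole of residue $1$ at $s=1$, it grows at most polynomially in vertical strips, and $\zeta(0,\alpha)=\half-\alpha$.

Let $a:\Z\to\mathbb{C}$ be even and $p$-periodic, with mean value $\mu$. Then
\[
L(s,a)=\sum_{h\ge1}\frac{a(h)}{h^s}=p^{-s}\sum_{r=1}^{p}a(r)\zeta\Big(s,\frac rp\Big)
\]
continues meromorphically with residue $\mu$ at $s=1$. Pairing $r$ with $p-r$ gives
\begin{equation}\label{zero}
L(0,a)=-\thalf a(0).
\end{equation}

Let $\phi$ be $f$ or $W$, and let $\widetilde\phi(s)=\intt\phi(x)|x|^{s-1}dx$ be the Mellin transform of $\phi(x)+\phi(-x)$. Explicitly,
\[
\widetilde f(s)=2\pi\exp\Big(\frac{(s-\half)^2}{T^2}\Big),\qquad \widetilde W(s)=\pi^\half T\Big(\frac2T\Big)^s\,\Gamma\Big(\frac s2\Big).
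\]
In both cases $\widetilde\phi$ decays exponentially in vertical strips, and it is holomorphic for $\Re(s)>-2$ apart from at most a simple pole at $s=0$, of residue $2\phi(0)$. For $y>0$, Mellin inversion gives
\[
\frac1y\sum_{h\ne0}a(h)\phi\Big(\frac hy\Big)=\frac1{2\pi i}\int_{(2)}\widetilde\phi(s)L(s,a)y^{s-1}\,ds.
\]
Move the contour to $\Re(s)=-1$. The residue at $s=1$ is $\mu\int\phi$, and by \eqref{zero} the residue at $s=0$ is $-a(0)\phi(0)/y$. Therefore
\begin{equation}\label{muntz}
\frac1y\sum_{h\in\Z}a(h)\phi\Big(\frac hy\Big)-\mu\intt\phi(x)\,dx=\frac1{2\pi i}\int_{(-1)}\widetilde\phi(s)L(s,a)y^{s-1}\,ds.
\end{equation}

\subsection{The moment of the zeta function}
With $a=1$, $\phi=f$ and $y=qn/p$, the left side of \eqref{muntz} is $R_n(f)$. Since $|n^{s-1}|=n^{-2}$ on the contour, we may sum over $n$ under the integral sign:
\[
S(f)=\frac1{2\pi i}\int_{(-1)}\widetilde f(s)\zeta(s)\zeta(1-s)\Big(\frac pq\Big)^{1-s}ds.
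\]
On the line $s=\half-it$ the same integral equals $(p/q)^{1/2}M(p,q)$. The only pole between the two lines is at $s=0$, with residue $\half\widetilde f(0)p/q\ll p/q$. Thus
\begin{equation}\label{first}
M(p,q)=\Big(\frac qp\Big)^\half S(f)+O\Big(\Big(\frac pq\Big)^\half\Big).
\end{equation}

\subsection{Linearizing the logarithm}
We claim that
\begin{equation}\label{close}
\|f^{(j)}-g^{(j)}\|_1\ll T^{j-1}\qquad(j=1,2).
\end{equation}
We compare both derivatives with the function $V_j$ given by $V_j(x)=W^{(j)}(\log x)$ for $x>0$ and $V_j(x)=0$ for $x\le 0$. We use only $T>1$ and the bounds $W^{(k)}(u)\ll T^{k+1}e^{-5T|u|}$ for $0\le k\le3$.

By the chain rule,
\[
f'(e^u)=e^{-3u/2}\big(W'-\thalf W\big)(u),\qquad f''(e^u)=e^{-5u/2}\big(W''-2W'+\tfrac34W\big)(u).
\]
As $|e^{v}-1|\le|v|e^{|v|}$, it follows that
\[
f^{(j)}(e^u)-V_j(e^u)\ll\big(T^{j+1}|u|+T^j\big)e^{5|u|/2-5T|u|}\ll T^je^{-2T|u|}.
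\]
Integrating against $e^u\,du$ gives $\|f^{(j)}-V_j\|_1\ll T^{j-1}$.

Next, $g^{(j)}(x)-V_j(x)$ is the integral of $W^{(j+1)}$ over $(\log x,x-1)$ if $x>0$, and over $(-\infty,x-1)$ if $x\le0$. In both cases the interval is $\{u:1+u<x<e^u\}$. Integrating first in $x$, we get
\[
\|g^{(j)}-V_j\|_1\le\intt|W^{(j+1)}(u)|\,(e^u-1-u)\,du\ll T^{j+2}\intt u^2e^{-4T|u|}\,du\ll T^{j-1}.
\]
This proves \eqref{close}. Inserting it into \eqref{trap}, we obtain
\begin{equation}\label{second}
S(f)-S(g)\ll\sum_{n\ge1}\frac p{qn}\min\Big(1,\frac{pT}{qn}\Big)\ll\frac pq\log\Big(2+\frac{pT}q\Big).
\end{equation}

\subsection{Detecting the congruence}
In $R_n(g)$, put $h=pm-qn$. The summand becomes $W(h/(qn))$, and $h$ runs over the class $-qn \bmod p$. Since $W$ is even, the indicator function of this class may be replaced by its even part $a_n$, which has mean value $1/p$. As $p\nmid q$, orthogonality gives
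\[
a_n(h)=\frac{\one_{p\mid h+qn}+\one_{p\mid h-qn}}2=\frac1{p-1}\sum_{\substack{\chi\bmod p\\\chi(-1)=1}}\chi(qn)\overline\chi(h)+\one_{p\mid n}\one_{p\mid h}.
\]
Now $R_n(g)$ is $p$ times the left side of \eqref{muntz} with $a=a_n$, $\phi=W$ and $y=qn$. Because $a_n$ depends only on $n\bmod p$, we may again sum over $n$ under the integral sign. With $X=2q/T$, the result is
\begin{equation}\label{third}
\Big(\frac qp\Big)^\half S(g)=\Big(\frac{\pi p}q\Big)^\half\frac T{2\pi i}\int_{(-1)}\Gamma\Big(\frac s2\Big)X^sZ(s)\,ds,
\end{equation}
where
\[
Z(s)=\sum_{n\ge1}\frac{L(s,a_n)}{n^{1-s}}=\frac1{p-1}\sum_{\substack{\chi\bmod p\\\chi(-1)=1}}\chi(q)L(1-s,\chi)L(s,\overline\chi)+\frac{\zeta(1-s)\zeta(s)}p.
\]
The only imprimitive character modulo $p$ is the principal one, whose $L$-function is $(1-p^{-s})\zeta(s)$. Separating it, we have
\begin{equation}\label{Z}
Z(s)=\frac1{p-1}\summ_{\substack{\chi\bmod p\\\chi(-1)=1}}\chi(q)L(1-s,\chi)L(s,\overline\chi)+\frac{2-p^{-s}-p^{s-1}}{p-1}\,\zeta(1-s)\zeta(s).
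\end{equation}

\subsection{The dual moment}
The sum over primitive characters in \eqref{Z} is entire. It vanishes at $s=0$ by \eqref{zero}, which cancels the pole of $\Gamma(s/2)$. In its contribution to \eqref{third} we may therefore move to the line $s=\half-it$ without collecting a residue. On that line $L(1-s,\chi)L(s,\overline\chi)=|L(\half+it,\chi)|^2$, so this contribution is exactly
\begin{equation}\label{dual}
\Big(\frac{\pi p}{q}\Big)^\half\frac{T}{2\pi}\Big(\frac{2q}{T}\Big)^\half\frac{D(p,q)}{p^\half}=\Big(\frac T{2\pi}\Big)^\half D(p,q).
\end{equation}

\subsection{The main term}
The last term of \eqref{Z} contributes to \eqref{third} the amount
\begin{equation}\label{rest}
\Big(\frac{\pi p}q\Big)^\half\frac T{p-1}\Big(2J(X)-J\Big(\frac Xp\Big)-\frac{J(pX)}p\Big),
\end{equation}
where
\[
J(Y)=\frac1{2\pi i}\int_{(-1)}\Gamma\Big(\frac s2\Big)\zeta(1-s)\zeta(s)Y^s\,ds.
\]
The standard expansions $\Gamma(\frac s2)=\frac2s-\gamma+\cdots$, $\zeta(1-s)=-\frac1s+\gamma+\cdots$ and $\zeta(s)=-\half-\frac s2\log2\pi+\cdots$ show that the integrand has residue $\log(2\pi Y)-\frac32\gamma$ at $s=0$. If $Y\ge1$, move to $\Re(s)=\half$, where the integral is $O(Y^{1/2})$. If $Y<1$, move to $\Re(s)=2$, where it is $O(Y^2)$, passing also a simple pole at $s=1$ with residue $O(Y)$. Thus for all $Y>0$,
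\[
J(Y)=\tfrac32\gamma-\log(2\pi Y)+O(Y).
\]
The last factor of \eqref{rest} is therefore $(1-\frac1p)(\frac32\gamma-\log(2\pi pX))+O(X)$, and \eqref{rest} equals
\begin{equation}\label{mt}
\Big(\frac\pi{pq}\Big)^\half T\Big(\log\Big(\frac T{4\pi pq}\Big)+\frac32\gamma\Big)+O\Big(\Big(\frac qp\Big)^\half\Big).
\end{equation}
Since $\frac{\Gamma'}{\Gamma}(\half)=-\gamma-2\log2$, the first term here is the main term of \eqref{thmline}.

We have shown that $(q/p)^{1/2}S(g)$ is the sum of \eqref{dual} and \eqref{mt}. Together with \eqref{first} and \eqref{second}, this proves Theorem \ref{main}. \qed

\medskip

\noindent{\bf Remark.} To see that the error term needs its logarithm, fix $q$ and $T$, allow constants to depend on them, and let $p\to\infty$. Keeping only the term $m=0$ in \eqref{S} gives $R_n(g)\ge W(1)p/(qn)-2\pi$. Using this for $n\le p$, and \eqref{trap} with $j=2$ for $n>p$, we find $S(g)\gg p\log p$. So the two explicit terms on the right side of \eqref{thmline} add up to $\gg p^{1/2}\log p$, while $M(p,q)$ stays bounded.

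\begin{thebibliography}{99}

\bibitem{apo} T. M. Apostol, \emph{Introduction to analytic number theory}, Springer, New York, 1976.

\bibitem{bbls} L. B\'aez-Duarte, M. Balazard, B. Landreau, and E. Saias, \emph{\'Etude de l'autocorr\'elation multiplicative de la fonction `partie fractionnaire'}, Ramanujan J. \textbf{9} (2005), 215--240. See also arXiv:math/0306251.

\bibitem{bet} S. Bettin, \emph{On the reciprocity law for the twisted second moment of Dirichlet $L$-functions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6887--6914.

\bibitem{betcharad} S. Bettin, V. Chandee, and M. Radziwi\l\l, \emph{The mean square of the product of the Riemann zeta-function with Dirichlet polynomials}, J. Reine Angew. Math. \textbf{729} (2017), 51--79.

\bibitem{betcon} S. Bettin and J. B. Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.

\bibitem{con} J. B. Conrey, \emph{The mean-square of Dirichlet $L$-functions}, preprint, 2007.

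\bibitem{darhil} S. Darses and E. Hillion, \emph{Weighted mean squares of $\zeta$ and $L(\cdot,\chi_4)$: closed forms, reciprocity, and a missing identity}, arXiv:2609.36200.

\bibitem{kha} R. Khan, \emph{A reciprocity relation for the twisted second moment of the Riemann zeta function}, arXiv:2401.01057.

\bibitem{tan} Z. S. Tang, \emph{Reciprocity for the short twisted second moment of the Riemann zeta function}, arXiv:2608.14852.

\bibitem{tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{you} M. P. Young, \emph{The reciprocity law for the twisted second moment of Dirichlet $L$-functions}, Forum Math. \textbf{23} (2011), 1323--1337.

\end{thebibliography}

\end{document}
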